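\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Ba}{\mathscr B_\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla_\alpha}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a Rellich type estimate]{A short proof of the Rellich type estimate for the Baouendi-Grushin Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Baouendi-Grushin operators. Rellich type estimates. Frequency function}
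\subjclass[2020]{35J70, 35B40, 35B53}

\begin{abstract}
We give a short, self-contained proof of the Banerjee-Garofalo lower bound on rings for eigenfunctions of the Baouendi-Grushin operator. The proof requires no restriction on the homogeneous dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A solution of the Helmholtz equation in an exterior domain cannot decay too quickly. The precise form of this principle is due to Rellich \cite{Rel}: if $\kappa>0$, and $f\not\equiv0$ satisfies $\Delta f=-\kappa^2f$ outside a ball of $\R^n$, then for some $M>0$ and all large $R$,
\begin{equation}\label{rellich}
\int_{R<|x|<2R}|f|^2dx\ge MR.
\end{equation}
In particular, $f$ is not square integrable. Kato \cite{Ka} and Agmon \cite{A}, among others, later obtained lower bounds of this kind in the presence of a potential.

This note concerns the counterpart of \eqref{rellich} for the operator
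\begin{equation}\label{Ba}
\Ba=\Delta_z+\frac{|z|^{2\alpha}}4\Delta_\sigma,\qquad x=(z,\sigma)\in\R^m\times\R^k=\RN,
\end{equation}
where $m,k\ge1$ and $\alpha>0$. Its study goes back to Baouendi \cite{B} and Grushin \cite{Gr}. It is elliptic only where $z\ne0$, and for $\alpha=1$ it describes the action of the sub-Laplacian of a group of Heisenberg type on functions radial in $z$. The roles of $|x|$ and $n$ are played by the gauge and the homogeneous dimension,
\begin{equation}\label{rho}
\rho(z,\sigma)=\left(|z|^{2(\alpha+1)}+4(\alpha+1)^2|\sigma|^2\right)^{\frac1{2(\alpha+1)}},\qquad Q=m+(\alpha+1)k.
\end{equation}
We fix $R_0>0$ and write $\Om_0=\{x\in\RN\mid\rho(x)>R_0\}$.

Garofalo and Shen \cite{GS} proved, for a class of Schr\"odinger operators containing \eqref{Ba}, that the $L^2$ norm of a nontrivial eigenfunction on the ring $\{R<\rho<2R\}$ stays away from zero as $R\to\infty$. Building on their work, Banerjee and Garofalo \cite{BG} reached Rellich's linear rate for \eqref{Ba}. They also deduced an $L^p$ Liouville theorem, as they had done for the Laplacian in \cite{BG0}. Their results are the case $Q\ge3$ of the next two theorems. Our purpose is to give a simpler proof.

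\begin{theorem}\label{T:rel}
Let $\kappa>0$, and let $f\not\equiv0$ solve
\begin{equation}\label{kappa}
\Ba f=-\kappa^2f\qquad\text{in }\Om_0.
\end{equation}
Then there are $M>0$ and $R_1>R_0$, depending on $f$, such that
\begin{equation}\label{main}
\int_{R<\rho<2R}|f|^2dx\ge MR\qquad\text{for every }R>R_1.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:lp}
Let $\kappa>0$ and $0<p\le\frac{2Q}{Q-1}$. The only solution of \eqref{kappa} in $L^p(\Om_0)$ is $f\equiv0$.
\end{theorem}

\begin{remark}
The hypothesis $Q\ge3$, which \cite[Remark 1.3]{BG} describes as apparently essential to the method of that paper, is not needed here. Thus the remaining case $m=k=1$, $0<\alpha<1$, is covered as well.
\end{remark}

The proof in \cite{BG} follows a scheme that originates with Kato: one finds a monotone functional, and shows that it is positive at some radius.\footnote{All comparisons refer to the arXiv text of \cite{BG}. A paper with a similar title by the same authors is listed as forthcoming in \cite{G26}; we have not seen it.} The second step is the hard one. It relies on a weighted Rellich identity from \cite{GS} for the functions $\rho^\ell f$, on a second family of monotone functionals indexed by $\ell$, on the choice of a large $\ell$ adapted to $f$, and on a comparison of the two functionals along a suitable sequence of radii.

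We keep the scheme, but use none of these devices. We work with $f$ itself and with one flux $\Phi(r)$, whose derivative is the energy of $f$ on the sphere $\{\rho=r\}$. Monotonicity is then immediate. For positivity, we observe that if $\Phi$ were never positive, then $-\Phi$ would dominate the weighted $L^2$ mass of $f$ on spheres, and this would force the frequency of $f$ to tend to $+\infty$.

This observation, Lemma \ref{L:pos}, is the contribution of the note. The tools are classical. The flux comes from the analogue of the multiplier $\sa x,\nabla f\da+\frac{n-1}2f$, familiar from the identities of Rellich and Morawetz, see \cite{ML}. The frequency is Almgren's \cite{Al}; it was adapted to \eqref{Ba} by Garofalo \cite{G}, and its use here is in the spirit of the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. The final passage from the energy to the $L^2$ norm is the same as in \cite{GS} and \cite{BG}.

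Section \ref{S:prelim} fixes the notation. In Section \ref{S:back} we derive the identities that we need from the divergence theorem. Theorems \ref{T:rel} and \ref{T:lp} are proved in Section \ref{S:main}. No result of the papers just cited is assumed.

\section{Preliminaries}\label{S:prelim}

The setting is that of \cite{G}. We have $\Ba=\sum_{j=1}^NX_j^2$, where
\[
\na u=(X_1u,\dots,X_Nu)=\Big(\nabla_zu,\frac{|z|^\alpha}2\nabla_\sigma u\Big).
\]
Equivalently, $\Ba u=\dv(A\nabla u)$ with $A\nabla u=(\nabla_zu,\frac14|z|^{2\alpha}\nabla_\sigma u)$. Note that $\sa A\nabla u,\nabla v\da=\sa\na u,\na v\da$. A continuous function $u$ is of class $\Gamma^1$ if the distributions $X_ju$ are continuous, and of class $\Gamma^2$ if the $X_iX_ju$ are continuous too. As in \cite{BG}, solutions are understood to be of class $\Gamma^2$, although we only use the continuity of $f$, $\na f$ and $\nabla_z^2f$.

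The dilations $\delta_\lambda(z,\sigma)=(\lambda z,\lambda^{\alpha+1}\sigma)$ have Jacobian $\lambda^Q$, and are generated by the vector field
\[
Z=\sa z,\nabla_z\da+(\alpha+1)\sa\sigma,\nabla_\sigma\da.
\]
On $\RN\setminus\{0\}$ we put
\[
\psi=\frac{|z|^{2\alpha}}{\rho^{2\alpha}},\qquad
\nu=\frac{\big(|z|^\alpha z,\ 2(\alpha+1)\sigma\big)}{\rho^{\alpha+1}},\qquad
u_\nu=\sa\na u,\nu\da.
\]
Both $\psi$ and $\nu$ are continuous. By \eqref{rho} we have $|\nu|=1$ and
\begin{equation}\label{triv}
0\le\psi\le1,\qquad|u_\nu|\le|\na u|.
\end{equation}
Direct differentiation gives, for $u\in C^1$,
\begin{equation}\label{radial}
\na\rho=\sqrt\psi\,\nu,\qquad \sqrt\psi\,Zu=\rho\,u_\nu,
\end{equation}
and, where $z\neq0$,
\begin{equation}\label{hom}
\dv Z=Q,\qquad Z\rho=\rho,\qquad Z\psi=0,\qquad X_jZ-ZX_j=X_j.
\end{equation}

The spheres $S_r=\{\rho=r\}$ are compact $C^1$ hypersurfaces. We equip them with the measure $d\mu=dS/|\nabla\rho|$, where $dS$ is Euclidean surface measure. For continuous $g$, the coarea formula reads
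\begin{equation}\label{coarea}
\int_{a<\rho<b}g\,dx=\int_a^b\int_{S_r}g\,d\mu\,dr.
\end{equation}
By homogeneity the inner integral equals $r^{Q-1}\int_{S_1}g\circ\delta_r\,d\mu$, so it is continuous in $r$.

The following standard subelliptic estimate plays no part in Theorem \ref{T:rel}. It serves only for the range $p<2$ in Theorem \ref{T:lp}.

\begin{proposition}\label{P:sob}
There are $q>2$ and $C>0$ such that every compactly supported $u\in\Gamma^1(\RN)$ satisfies
\begin{equation}\label{sob}
\|u\|_{L^q}^2\le C\int_{\RN}\big(|\na u|^2+|u|^2\big)dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $s=\frac1{\alpha+1}$. For $v\in C^1_c(\R^m)$ and $\eta\in\R^k$ one has
\[
|\eta|^{2s}\int_{\R^m}|v|^2dz\le C\int_{\R^m}\Big(|\nabla v|^2+\frac{|z|^{2\alpha}}4|\eta|^2|v|^2\Big)dz.
\]
For $|\eta|=1$ this follows from Poincar\'e's inequality for $\zeta v$, where $\zeta$ is a fixed cut-off equal to $1$ on $\{|z|\le1\}$. The general case follows by rescaling $z$. We apply it to the Fourier transform of $u$ in $\sigma$ and integrate in $\eta$. By Plancherel's theorem, the right-hand side of \eqref{sob} controls the square of the norm of $u$ in $W^{s,2}(\RN)$. Since $2s<2\le N$, this space embeds in $L^q$ with $q=\frac{2N}{N-2s}$.
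\end{proof}

\section{Background results}\label{S:back}

Replacing $f$ with $f\circ\delta_{1/\kappa}$, and then with its real or imaginary part, affects only the constants in Theorem \ref{T:rel} and the radius $R_0$. From now on we therefore assume that $f$ is real and
\begin{equation}\label{helm}
\Ba f=-f\qquad\text{in }\Om_0.
\end{equation}
We write $L=|\na f|^2-f^2$, and for $r>R_0$ we set
\begin{align*}
H(r)&=\int_{S_r}\psi f^2\,d\mu, & I(r)&=\int_{S_r}\sqrt\psi\,ff_\nu\,d\mu,\\
K(r)&=\int_{S_r}f_\nu^2\,d\mu, & E(r)&=\int_{S_r}\big(|\na f|^2+f^2\big)d\mu.
\end{align*}
The flux mentioned in the introduction is
\begin{equation}\label{Phi}
\Phi(r)=r\int_{S_r}\big(2f_\nu^2-L\big)d\mu+(Q-1)I(r).
\end{equation}
By \eqref{triv} and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
H\le E,\qquad2|I|\le E,\qquad I^2\le HK.
\end{equation}
Identities of the following type are well known, see \cite{G} and \cite{GS}. We include the proof.

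\begin{lemma}\label{L:id}
The functions $H$, $I$ and $\Phi$ are $C^1$ on $(R_0,\infty)$, and
\begin{equation}\label{id}
H'=\frac{Q-1}rH+2I,\qquad I'=\int_{S_r}L\,d\mu,\qquad\Phi'=E.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f\in C^2$, and consider the vector fields
\[
V_1=\frac{\psi f^2}\rho Z,\qquad V_2=fA\nabla f,\qquad V_3=2(Zf)A\nabla f-LZ+(Q-1)V_2.
\]
By \eqref{radial}, their outward fluxes $\int_{S_r}\sa V_i,\nabla\rho\da\,d\mu$ through $S_r$ are $H(r)$, $I(r)$ and $\Phi(r)$. Where $z\ne0$, \eqref{radial}, \eqref{hom} and \eqref{helm} give
\[
\dv V_1=\frac{Q-1}\rho\psi f^2+2\sqrt\psi\,ff_\nu,\qquad\dv V_2=L,
\]
and also
\[
\dv\big(2(Zf)A\nabla f\big)=2\sa\na(Zf),\na f\da-2fZf=2|\na f|^2+ZL.
\]
Since $\dv(LZ)=ZL+QL$, we find
\[
\dv V_3=2|\na f|^2-L=|\na f|^2+f^2.
\]
The $V_i$ are continuous and in $W^{1,1}_{\rm loc}$, because $|z|^{2\alpha}$ is. Hence the divergence theorem applies on each ring $\{a<\rho<b\}$ with $a>R_0$. Together with \eqref{coarea}, it yields \eqref{id} integrated over $[a,b]$.

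For general $f$, let $f_\ve$ be its mollification in the variable $\sigma$ alone. This operation commutes with every $X_j$. Thus, near the closed ring, $f_\ve$ solves \eqref{helm} for small $\ve$, and $f_\ve\to f$, $\na f_\ve\to\na f$ uniformly. Moreover $f_\ve\in C^2$, since $z$-derivatives can be placed on $f$ and $\sigma$-derivatives on the mollifier. The integrated identities for $f_\ve$ involve only $f_\ve$ and $\na f_\ve$, so they pass to the limit. Their integrands are continuous in $r$, and \eqref{id} follows.
\end{proof}

The second identity in \eqref{id} contains the usual energy inequality.

\begin{lemma}\label{L:cacc}
If $R_0<a<b$, and $\chi\in C^1([a,b])$ vanishes at $a$ and $b$, then
\[
\int_a^b\chi^2E\,dr\le4\int_{a<\rho<b}\big(\chi(\rho)^2+\chi'(\rho)^2\big)f^2dx.
\]
\end{lemma}

\begin{proof}
With $W(r)=\int_{S_r}f^2d\mu$, we have $E=I'+2W$ and $I^2\le WE$. Integrating by parts,
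\[
\int_a^b\chi^2E=2\int_a^b\chi^2W-2\int_a^b\chi\chi'I\le2\int_a^b\big(\chi^2+(\chi')^2\big)W+\frac12\int_a^b\chi^2E.
\]
It remains to absorb the last term and use \eqref{coarea}.
\end{proof}

\section{Proof of Theorem \ref{T:rel}}\label{S:main}

We need two facts about $\Phi$. The first is a variant of \cite[Lemma 4.1]{BG}. In our notation, that result asserts the monotonicity of $\frac1r\Phi+\frac{Q-1}{2r^2}H$ when $Q\ge3$.

\begin{lemma}\label{L:mono}
The function $\Phi(r)/(r+Q)$ is nondecreasing on $(R_0,\infty)$, and does not exceed $E(r)$.
\end{lemma}

\begin{proof}
By \eqref{triv}, $2f_\nu^2-L\le|\na f|^2+f^2$. Since also $I\le E$, \eqref{Phi} and \eqref{id} give $\Phi\le(r+Q)E=(r+Q)\Phi'$. Both claims follow.
\end{proof}

The second fact is the heart of the proof.

\begin{lemma}\label{L:pos}
If $f\not\equiv0$, then $\Phi(r_1)>0$ for some $r_1>R_0$.
\end{lemma}

\begin{proof}
Suppose that $\Phi\le0$ on $(R_0,\infty)$. Since $\Phi'=E$, we then have $\int_r^\infty E\le-\Phi(r)<\infty$. As $H\le E$, there is a sequence $t_j\to\infty$ with $H(t_j)\to0$. By \eqref{id} and \eqref{cs}, $-H'\le-2I\le E$. Integrating this over $[r,t_j]$ and letting $j\to\infty$, we obtain
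\begin{equation}\label{key}
H(r)\le-\Phi(r)\qquad\text{for all }r>R_0.
\end{equation}

Since $f\not\equiv0$ and $\psi>0$ almost everywhere, $H(r_0)>0$ for some $r_0>R_0$. Let $[r_0,b)$, with $b\le\infty$, be the largest interval of this form on which $H>0$. By \eqref{id}, the definition \eqref{Phi} can be written as $I'-\frac{Q-1}rI=2K-\frac\Phi r$. Hence on $[r_0,b)$,
\[
\Big(\frac IH\Big)'=\frac1H\Big(I'-\frac{Q-1}rI\Big)-\frac{2I^2}{H^2}
=\frac{2(HK-I^2)}{H^2}-\frac\Phi{rH}\ \ge\ \frac1r,
\]
where the inequality comes from \eqref{cs} and \eqref{key}. Consequently, for some constant $C$,
\[
(\log H)'\ge\frac{2I}H\ge2\log r-C\qquad\text{on }[r_0,b).
\]
The function $2\log r-C$ is continuous on $[r_0,\infty)$ and positive for large $r$, so $H$ has a positive lower bound on $[r_0,b)$. This is impossible: if $b<\infty$, then $H(b)=0$, and if $b=\infty$, then $H(t_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rel}]
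Take $r_1$ from Lemma \ref{L:pos}, and let $c=\Phi(r_1)/(r_1+Q)>0$. By Lemma \ref{L:mono}, $E(r)\ge c$ for all $r\ge r_1$. For $R>R_1=\max\{r_1,\pi\}$ we apply Lemma \ref{L:cacc} on $[R,2R]$ with $\chi(r)=\sin(\pi r/R)$. Since $\chi^2+(\chi')^2\le1$, we conclude that
\[
\frac{cR}2\le\int_R^{2R}\chi^2E\,dr\le4\int_{R<\rho<2R}f^2dx.
\]
This is \eqref{main}, with $M=c/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lp}]
Let $f\in L^p(\Om_0)$ be a real solution of \eqref{helm}, and put $D_R=\{R<\rho<2R\}$. By Theorem \ref{T:rel}, it is enough to show that $\int_{D_R}f^2dx=o(R)$ as $R\to\infty$. Below, $R$ is large and $C$ does not depend on it.

If $2\le p\le\frac{2Q}{Q-1}$, we argue as in \cite{BG}. We have $|D_R|=|D_1|R^Q$ and $Q(1-\frac2p)\le1$, so H\"older's inequality gives
\[
\int_{D_R}f^2dx\le CR\,\|f\|_{L^p(D_R)}^2=o(R).
\]

If $0<p<2$, take $q$ from Proposition \ref{P:sob} and define $\theta\in(0,1)$ by $\frac12=\frac\theta q+\frac{1-\theta}p$. Let $\beta=\frac1{1-\theta}>1$, so that $\beta\theta=\beta-1$. Choose $\chi\in C^1_c((R-2,2R+2))$ with $0\le\chi\le1$, $|\chi'|\le1$, and $\chi=1$ on $[R,2R]$. Set
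\[
u=\chi(\rho)^\beta f,\qquad v=\chi(\rho)^{\beta-1}f.
\]
Since $|\na\rho|\le1$, we have $|\na u|\le\chi(\rho)^\beta|\na f|+\beta|v|$. Proposition \ref{P:sob}, followed by Lemma \ref{L:cacc} with the cut-off $\chi^\beta$, therefore gives $\|u\|_{L^q}\le C\|v\|_{L^2}$. As $|v|=|u|^\theta|f|^{1-\theta}$, H\"older's inequality yields
\[
\|v\|_{L^2}\le\|u\|_{L^q}^\theta\|f\|_{L^p(\Om_0)}^{1-\theta}\le C\|v\|_{L^2}^\theta\|f\|_{L^p(\Om_0)}^{1-\theta}.
\]
The function $v$ is continuous with compact support, so $\|v\|_{L^2}<\infty$. It follows that
\[
\int_{D_R}f^2dx\le\|v\|_{L^2}^2\le C\|f\|_{L^p(\Om_0)}^2,
\]
which is again $o(R)$.
\end{proof}

\end{document}
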